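\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathrm{K}}
\newcommand{\KX}{\mathrm{KX}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Cz}{\mathrm{C}_0}
\newcommand{\Roe}{\mathrm{C}^*}
\newcommand{\Loc}{\mathrm{C}^*_{\mathrm{L}}}
\newcommand{\Kom}{\mathfrak{K}}
\newcommand{\cor}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tQ}{\widetilde{Q}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Var}{Var}
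\DeclareMathOperator{\prop}{prop}
\DeclareMathOperator{\diag}{diag}

\title{A short proof that assembly and coassembly respect the secondary products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wulff's theorem that assembly and coassembly match the
secondary cup and cap products of coarse $\K$-theory and $\K$-homology with the
primary products on stable Higson coronas and Roe algebras. Each of the two
formulas comes from one morphism of extensions of function algebras. We also
recover the comparisons with transgression and with Roe's product.
\end{abstract}

\section{Introduction}

Primary products on coarse \mbox{(co-)}homology often vanish, and secondary
products take their place. The first of these was Roe's product on coarse
cohomology \cite[Section 2.4]{Roe93}. Wulff later defined one on the coarse
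$\K$-theory of a coarsely contractible space and proved that the coassembly map
$\mu^*$ of Emerson and Meyer \cite{EM06} is multiplicative \cite{Wul16}. In
\cite{Wul20} he constructed products
\begin{align*}
\Cup&\colon\KX^m(X,A;D)\otimes\KX^n(X,B;E)\to\KX^{m+n-1}(X,A\cup B;D\otimes E),\\
\Cap&\colon\KX_m(X,A\cup B;D)\otimes\KX^n(X,B;E)\to\KX_{m-n+1}(X,A;D\otimes E)
\end{align*}
whenever $A,B\subset X$ are weak generalized controlled deformation retracts, or
in short, whenever $(X;A,B)$ is a \emph{deformation triad}. On the analytic side,
multiplying functions gives a primary product $\cup$ on the $\K$-theory of the
stable Higson coronas $\cor$. Multiplying operators by functions gives a primary
product $\cap$ with the $\K$-theory of the Roe algebras. The principal result of
\cite{Wul20} is that the two structures correspond.

\begin{introthm}[{\cite[Theorem 3]{Wul20}}]\label{main}
Let $(X;A,B)$ be a deformation triad of coarsely connected proper metric spaces
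and let $D,E$ be $\mathrm{C}^*$-algebras. Let $y\in\K_*(\cor(X,B;E))$. Then
\[\mu^*(x\cup y)=\mu^*(x)\Cup\mu^*(y)\qquad\text{for all }x\in\K_*(\cor(X,A;D)).\]
If $X$ has coarsely bounded geometry, then moreover
\[\mu(x\Cap\mu^*(y))=\mu(x)\cap y\qquad\text{for all }x\in\KX_*(X,A\cup B;D).\]
\end{introthm}

We know of no proof other than Wulff's. For the first formula he refers to an
adaptation of \cite[Theorem 9.1]{Wul16}, by means of a diagram of six extensions.
For the second he transfers the slant product to localization algebras, through
a relative version with coefficients of \cite[Theorem 4.13]{EWZ21} that needs
continuously bounded geometry. He then metrizes the cylinders over the Rips
complexes, expresses suspension by two-sided mapping cylinders, and computes with
a specially chosen covering isometry.

The proof below needs none of these steps, because the two deformations are only
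ever applied to functions. The first formula follows from one morphism of
extensions and one explicit homotopy. For the second we lift $y$ to the
complement of a bounded set, and we add the track of this set under the
deformation to $A$, which the Roe algebra does not notice. Half of the secondary
product is then identically zero, and the other half is a primary product with
the lift of $y$.

Several ingredients are borrowed. The map $i$ in Section~\ref{sec:rips} comes
from \cite[Section 5]{Wul22} and serves the same purpose in
\cite[Section 8]{Wul20}. The use of mapping cones for connecting maps is
standard. Products of localization algebras with functions of vanishing
variation appear in \cite{EWZ21,Wul20}, and the commutator estimate is of the
kind found in \cite{Wul19,EWZ21}. Representing corona classes by data outside a
compact set is familiar from index theory \cite{Roe93}. The closest later work
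is that of Bunke and Ludewig \cite{BL24}, who compare a corona pairing with a
symbol pairing and recover the slant products of \cite{EWZ21}.

Section~\ref{sec:frame} recalls the definitions, and
Sections~\ref{sec:rips}--\ref{sec:cap} prove Theorem~\ref{main}. The last two
sections are not needed for it. They treat the two other comparison theorems of
\cite{Wul20}.

\section{Framework and standing assumptions}\label{sec:frame}

We use the coarse geometric language of \cite{Wul22}. Throughout, $X$ is
non-empty, $I=[-1,1]$ and $t^\pm=\max(\pm t,0)$. Tensor products of algebras are
maximal, and we fix an isomorphism $\Kom\otimes\Kom\cong\Kom$ for the compact
operators.

\paragraph{Secondary products.}
Let $\cU=(U_x)_{x\in X}$ be a family of neighborhoods of the diagonal in $I^2$.
The space $Z=X\times_\cU I$ carries the coarse structure generated by the
entourages of $X$, applied in all slices $X\times\{t\}$ at once, and by
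$\{((x,s),(x,t))\mid(s,t)\in U_x\}$. A deformation triad admits a controlled map
$H^A\colon X\times_\cU[0,1]\to X$ with $H^A_0=\id$, $H^A_t(A)\subset A$ and
$H^A_1(X)\subset A$, and a similar map $H^B$. In particular $A$ and $B$ are
non-empty. Put
\[W_1=X\times\{1\}\cup(A\cup B)\times I,\qquad W=W_1\cup X\times\{-1\}.\]
One takes $\cU$ so fine that
\[\Gamma\colon(Z,W)\to(X,A)\times(X,B),\qquad\Gamma(x,t)=(H^A_{t^-}x,H^B_{t^+}x),\]
is a coarse map, $x\mapsto(x,-1)$ is an excision $(X,A\cup B)\to(W,W_1)$, and the
connecting maps of the triple $(Z,W,W_1)$ are isomorphisms. Their inverses are the
suspensions $\sigma_*,\sigma^*$. For $x$ of degree $m$, the definition in
\cite[Section 6]{Wul20} reads
\begin{equation}\label{def}
x\Cup y=(-1)^m\sigma^*\Gamma^*(x\times y),\qquad
x\Cap y=(-1)^{m+1}(\Gamma_*\sigma_*x)/y.
\end{equation}

\paragraph{Coarsification.}
The Rips complex $\cP(Y)$ of a locally finite coarse space $Y$ consists of
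finitely supported probability measures and is filtered by the scale of the
support. The coarse groups of a pair are the topological groups of the Rips
complexes of a discretization. Their cross and slant products are defined by
transport along the product measure map
$\cP(Y_1)\times\cP(Y_2)\to\cP(Y_1\times Y_2)$, which induces isomorphisms on the
groups of product pairs.

\paragraph{Signs.}
We write $\delta$ for the connecting maps in the $\K$-theory of
$\sigma$-$\mathrm{C}^*$-algebras. By \cite[Section 5]{Wul16},
\begin{equation}\label{cross}
\delta(x\times y)=\delta x\times y\qquad\text{or}\qquad
\delta(x\times y)=(-1)^{|x|}x\times\delta y,
\end{equation}
according to whether the extension sits in the first or the second factor. Let
$SM=\Cz((-1,1),M)$, and let $s$ be the connecting map of
\begin{equation}\label{cone}
0\to SM\to\Cz([-1,1),M)\to M\to0.
\end{equation}
The topological suspension $\sigma^*$ is $s^{-1}$. Since $sw=s(1)\times w$ with
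$1\in\K_0(\mathbb{C})$, we get $\delta s=-s\delta$ from \eqref{cross}.

$\K$-homology is $\K_*(P,F;D)=\EE_*(\Cz(P\setminus F),D)$, with a direct limit
over the scales in the case of Rips complexes. Exterior and slant products are the
compositions
\[a\times z=(a\otimes1)\circ(1\otimes z),\qquad\xi/z=\xi\circ(1\otimes z).\]
If $z$ has coefficients in $E$, then $\xi$ is first tensored with
$1_{E\otimes\Kom}$, which we suppress. A non-separable first argument of $\EE_*$
is handled by taking the inverse limit over separable subalgebras. The connecting
maps $\partial$ in the first argument satisfy
\begin{equation}\label{slant}
\partial(\xi/z)=(\partial\xi)/z\qquad\text{or}\qquad
(\partial\xi)/z=(-1)^{|\xi|}\,\xi/\delta z,
\end{equation}
again according to the factor containing the extension. The topological
suspension $\sigma_*$ is inverse to the connecting map $\partial$ of \eqref{cone}.

\begin{rem}
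The rules \eqref{slant} are the axioms for slant products in \cite{Wul20}, and the
second one fixes the sign of $\partial$. With the opposite convention for
$\partial$, the map $\sigma_*$ changes sign too, and the same product $\Cap$ is
obtained by writing $(-1)^m$ for $(-1)^{m+1}$ in \eqref{def}.
\end{rem}

\section{Secondary products on Rips complexes}\label{sec:rips}

Take a discretization of $X$, uniform if $X$ has coarsely bounded geometry, and a
map from $X$ to it that is close to the identity. Cut each fibre along $A$ and $B$
into at most four non-empty pieces and choose one point in each piece. These points
form a discretization $X'$, uniform if the first one was. Collapsing the pieces
gives a retraction $q\colon X\to X'$ that is close to the identity and maps $A$ to
$A'=A\cap X'$ and $B$ to $B'=B\cap X'$. Put
\[\cX=\cP(X'),\quad\cA=\{p\mid p(A')\ge\tfrac12\},\quad
\cB=\{p\mid p(B')\ge\tfrac12\},\quad\cC=\cP(A'\cup B').\]
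A subscript $r$ denotes the part of scale $r$. Moving $p$ linearly to
$p|_{A'}/p(A')$ is a deformation retraction of $\cA$ onto $\cP(A')$ that stays
inside simplices. So $(\cX,\cA)$ computes the coarse groups of $(X,A)$, and
likewise for $B$. We have thickened the subcomplexes in order to have
\[\cC\subset\cA\cup\cB.\]
This lets us do without coarse excisiveness, which would be needed to replace
$\cC$ by $\cP(A')\cup\cP(B')$.

\begin{lem}\label{rips}
There is a continuous map $h^A\colon\cX\times[0,1]\to\cX$, sending each
$\cX_r\times[0,1]$ into some $\cX_R$, with $h^A_0=\id$, $h^A_t(\cA)\subset\cA$ and
$h^A_1(\cX)\subset\cA$, and there is a similar map $h^B$, such that \eqref{def}
holds with the topological suspensions and products and with $\Gamma$ replaced by
\[\gamma\colon(\cX,\cC)\times(I,\partial I)\to(\cX,\cA)\times(\cX,\cB),\qquad
\gamma(p,t)=(h^A_{t^-}p,h^B_{t^+}p).\]
\end{lem}

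\begin{proof}
For $v\in X'$ choose a finite subdivision $\Sigma_v\ni-1,0,1$ of $I$ such that any
two points of one subinterval are $U_v$-related. Then
$Z'=\{(v,t)\mid v\in X',\,t\in\Sigma_v\}$ discretizes the triple $(Z,W,W_1)$.
Define $i\colon\cX\times I\to\cP(Z')$ by letting $i(v,t)$ interpolate linearly
between consecutive vertices $(v,t')$, $t'\in\Sigma_v$, and extending affinely in
the first variable. This map is proper and continuous. It sends each scale into a
finite scale, because the vertices of $i(v,t)$ are uniformly close to $(v,t)$. It
maps the triple defining the topological suspension to the Rips triple of
$(Z,W,W_1)$, and on $\cX\times\{-1\}$ it is induced by $v\mapsto(v,-1)$. By
naturality of connecting maps, the coarse suspensions are therefore
$i_*\sigma_*$ and $\sigma^*i^*$.

Let $\rho\colon\cP(X'\times X')\to\cX\times\cX$ take the two marginals. It is left
inverse to the product measure map, and it sends
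$\cP(A'\times X'\cup X'\times B')$ into $\cA\times\cX\cup\cX\times\cB$. Hence the
coarse cross and slant products are $\rho^*(x\times y)$ and $(\rho_*\xi)/y$. So
\eqref{def} holds with $\gamma=\rho\circ\cP((q\times q)\Gamma)\circ i$.

For $t\le0$, the second component of $\gamma(v,t)$ is $v$. The first is a convex
combination of vertices $qH^A_{t'}v$. It equals $v$ if $t=0$, and it lies in
$\cP(A')$ if $t=-1$ or $v\in A'$. The case $t\ge0$ is symmetric. As $\gamma$ is
affine in $p$, it has the stated form.
\end{proof}

For metric $X$ we equip each $\cX_r$ with a proper metric for which the inclusion
of $X'$ is a coarse equivalence, as in the definition of $\mu$ and $\mu^*$
\cite[Section 6]{Wul22}.

\section{Coassembly and cup products}\label{sec:cup}

Let $N_1$ be the $\sigma$-$\mathrm{C}^*$-algebra of continuous functions
$\cX\to D\otimes\Kom$ that vanish on $\cA$ and are bounded and of vanishing
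variation on each $\cX_r$. Let $J_1$ be the ideal of those that vanish at infinity
on each $\cX_r$, and let $Q_1=N_1/J_1$.

Restriction to $X'$ identifies $Q_1$ with $\cor(X',A';D)\cong\cor(X,A;D)$.
Injectivity holds because $X'$ is coarsely dense in $\cX_r$. For surjectivity, a
bounded function $f$ of vanishing variation on $X'$ with $f|_{A'}=0$ extends as
$p\mapsto(1-2p(A'))^+\sum_vp(v)f(v)$. This differs from the affine extension by a
function that vanishes at infinity on each $\cX_r$, so it lies in $N_1$.

Coassembly is defined as the connecting map of the same extension with $\cP(A')$
in place of $\cA$. By naturality it is also the connecting map $\delta$ of
$0\to J_1\to N_1\to Q_1\to0$. Define $J_2,N_2,Q_2$ in the same way from $(\cB,E)$,
and $J_3,N_3,Q_3$ from $(\cC,D\otimes E)$. Pointwise multiplication gives
$\nabla\colon Q_1\otimes Q_2\to Q_3$, and $x\cup y=\nabla_*(x\times y)$.

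Consider the mapping cone $\tQ=\{g\in\Cz([0,1),N_2)\mid g(0)\in J_2\}$ and the maps
\[e\colon\tQ\to J_2,\quad e(g)=g(0),\qquad\quad
\pi\colon\tQ\to SQ_2,\quad\pi(g)(t)=[g(t^+)].\]
Let $\tilde y$ be the image of $y\in\K_*(Q_2)$ under the connecting map of
$0\to\tQ\to\Cz([0,1),N_2)\to Q_2\to0$. The formulas for $e$ and $\pi$ make sense
on the middle term, where they give morphisms to the extensions defining $\delta$
and $s$. Thus
\begin{equation}\label{tilde}
e_*\tilde y=\delta y,\qquad\pi_*\tilde y=sy.
\end{equation}

\begin{lem}\label{Phi}
The formula $\Phi(f\otimes g)(t)(p)=f(h^A_{t^-}p)\otimes g(t^+)(p)$ defines a
morphism of extensions
\[\xymatrix{
0\ar[r]&J_1\otimes\tQ\ar[r]\ar[d]^{\Phi}&N_1\otimes\tQ\ar[r]\ar[d]^{\Phi}
&Q_1\otimes\tQ\ar[r]\ar[d]^{S\nabla\circ(1\otimes\pi)}&0\\
0\ar[r]&SJ_3\ar[r]&SN_3\ar[r]&SQ_3\ar[r]&0}\]
whose left vertical arrow is homotopic to $\gamma^*\circ(1\otimes e)$.
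\end{lem}

\begin{proof}
The function $\Phi(f\otimes g)$ is zero for $t=\pm1$, and for
$p\in\cA\cup\cB\supset\cC$. For $t\le0$ it is a bounded continuous function of
$(p,t)\in\cX_r\times[-1,0]$ times $g(0)(p)$, which vanishes at infinity. So there
it is a continuous path in $J_3$. For $t\ge0$ it is the path $f\otimes g(t)$ in
$N_3$, which lies in $J_3$ if $f\in J_1$. This gives the diagram.

For $f\in J_1$, the homotopy is
\[f(h^A_{t^-}p)\otimes g(at^+)(h^B_{bt^+}p),\]
where $(a,b)$ moves along the edges of the unit square from $(1,0)$ via $(1,1)$ to
$(0,1)$. Nothing changes for $t\le0$. For $t\ge0$ the factor $f(p)$ vanishes at
infinity, and the other factor is bounded and continuous in $(a,b,t,p)$ at each
scale. The expression is still zero on $\cA\cup\cB$. It is zero for $t=1$, because
either $a=1$ and $g(1)=0$, or $b=1$ and $h^B_1p\in\cB$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{main}]
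Let $x\in\K_k(Q_1)$. Lemma~\ref{Phi}, \eqref{tilde} and \eqref{cross} give
\begin{equation}\label{cupcalc}
\begin{aligned}
\gamma^*(\delta x\times\delta y)&=\Phi_*(\delta x\times\tilde y)
=\Phi_*\delta(x\times\tilde y)=\delta(S\nabla)_*(x\times sy)\\
&=(-1)^k\delta s(x\cup y)=(-1)^{k+1}s\delta(x\cup y).
\end{aligned}
\end{equation}
The class $\delta x$ has cohomological degree $1-k$. By Lemma~\ref{rips}, applying
$(-1)^{1-k}s^{-1}$ yields $\delta x\Cup\delta y=\delta(x\cup y)$.
\end{proof}

\section{Assembly and cap products}\label{sec:cap}

Now $X$ has coarsely bounded geometry. We first recall the definitions from
\cite[Section 6]{Wul22} and \cite[Section 9]{Wul20}. Let $P$ be a proper metric
space with an ample representation on $H$, and let $F\subset P$ be closed.

The Roe algebra $\Roe(P;D)$ is the closure of the locally compact operators of
finite propagation on $H\otimes D$. Dividing by the closure of those supported
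within bounded distance of $F$ gives $\Roe(P,F;D)$. This quotient depends on $F$
only up to finite Hausdorff distance, and it kills the compact operators if
$F\ne\emptyset$. The product $\cap$ is induced by $[T]\otimes[g]\mapsto[Tg]$, where
$T$ and $g$ act on $H\otimes D\otimes E\otimes\ell^2$.

The localization algebra $\Loc(P;D)$ \cite{Yu97} is the closure of the bounded
uniformly continuous families $(T_t)_{t\ge1}$ of such operators with
$\prop T_t\to0$. The ideal $\Loc(F\subset P;D)$ is the closure of the families
supported within a distance $\varepsilon(t)\to0$ of $F$, and $\Loc(P,F;D)$ is the
quotient. For $f\in\Cz(P)$ we have $[T_t,f]\to0$, and there is an asymptotic
morphism
\[\theta\colon\Loc(P,F;D)\otimes\Cz(P\setminus F)\dashrightarrow\Kom(H)\otimes D,
\qquad T\otimes f\mapsto(T_tf)_t.\]
The map $\Delta(a)=\theta\circ(a\otimes1)$ is an isomorphism
$\K_*(\Loc(P,F;D))\cong\K_*(P,F;D)$, see \cite{QR10,DWW18} and
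\cite[Section 6]{Wul22}. Assembly is, by definition, the limit over the Rips
complexes of the maps $\ind=(\ev_1)_*\Delta^{-1}$. These commute with enlarging
$F$, since $\theta$ and $\ev_1$ do.

\paragraph{Choices.}
Represent $x$ in $\K_m(\cX_r,\cC_r;D)$. Choose $R\ge r$ with
$\gamma(\cX_r\times I)\subset\cX_R\times\cX_R$, and put $P=\cX_R$. Let $N$ be the
algebra of bounded continuous functions $P\to E\otimes\Kom$ of vanishing variation
that are zero on $\cB_R$. For bounded open $O\subset P$ let
$J_O=\Cz(O\setminus\cB_R)\otimes E\otimes\Kom$. Then $Q_2=\varinjlim_ON/J_O$, so by
continuity of $\K$-theory $y$ lifts to some
\[\bar y\in\K_*(N/J_O).\]
By naturality, the restriction of $\mu^*(y)$ to $P$ is the image of
$\delta\bar y\in\K_*(J_O)$. Put
\[F=\cA_R\cup\overline O\cup h^A\big((\overline O\cap\cX_r)\times[0,1]\big),
\qquad M=\Cz(P\setminus F).\]
The set $F$ is the union of $\cA_R\ne\emptyset$ and a compact set. Therefore
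$\Roe(P,F;-)=\Roe(P,\cA_R;-)$, and
\begin{equation}\label{mu}
\mu(x\Cap\mu^*y)=\ind j_*(x\Cap\mu^*y),\qquad j\colon(P,\cA_R)\to(P,F).
\end{equation}
Let $G=\Cz(\cX_r\setminus\cC_r)\otimes E\otimes\Kom$. Since $O\subset F$,
multiplication defines $\nu\colon M\otimes N/J_O\to G$.

The next lemma is the main step. It says that the secondary product has become a
primary one.

\begin{lem}\label{primary}
We have $j_*(x\Cap\mu^*y)=(x\circ\nu)/\bar y$.
\end{lem}

\begin{proof}
Put $\psi(f\otimes g)(t)(p)=f(p)\,g(h^B_{t^+}p)$ for $f\in M$ and $g\in N$. This
function vanishes at infinity in $p$ because $f$ does. It is zero for
$p\in\cA_r\cup\cB_r$ and for $t=1$, and it equals $fg$ for $t\le0$. So we have a
morphism of extensions
\[\xymatrix{
0\ar[r]&M\otimes J_O\ar[r]\ar[d]^{\psi}&M\otimes N\ar[r]\ar[d]^{\psi}
&M\otimes N/J_O\ar[r]\ar[d]^{\nu}&0\\
0\ar[r]&SG\ar[r]&\Cz([-1,1),G)\ar[r]&G\ar[r]&0.}\]
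Its left arrow is \emph{equal} to the restriction of $\gamma^*$. For $t\ge0$ the
two formulas coincide. For $t\le0$ both give zero, because $g(p)\ne0$ forces
$p\in O$, and then $p$ and $h^A_{t^-}p$ lie in $F$. Now Lemma~\ref{rips}, the
second rule in \eqref{slant} and $\partial\sigma_*x=x$ give
\[j_*(x\Cap\mu^*y)=(-1)^{m+1}(\sigma_*x\circ\psi)/\delta\bar y
=\partial(\sigma_*x\circ\psi)/\bar y=(x\circ\nu)/\bar y.\qedhere\]
\end{proof}

It remains to see that $\ind$ respects primary products.

\begin{lem}\label{mult}
The formula $T\otimes g\mapsto(T_tg)_t$ defines a $*$-homomorphism
\[\fm\colon\Loc(P,\cC_R;D)\otimes N/J_O\to\Loc(P,F;D\otimes E).\]
For $a\in\K_*(\Loc(P,\cC_R;D))$ we have
$(\ev_1)_*\fm_*(a\times\bar y)=((\ev_1)_*a)\cap y$.
\end{lem}

\begin{proof}
\emph{Commutators.} Partition $P$ into uniformly bounded Borel sets $P_v$, each a
neighborhood of $v\in X'$. Let $\hat g$ be the step function with value $g(v)$ on
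$P_v$. For an operator $T$ of propagation at most $\ell$, the matrix of
$[T,\hat g]$ has entries $T_{vw}\otimes(g(w)-g(v))$. By bounded geometry, at most
$c=c(\ell)$ entries in each row and column are non-zero. Hence, for some
$\ell'=\ell'(\ell)$,
\[\|[T,g]\|\le\|[T,\hat g]\|+2\|T\|\,\|g-\hat g\|
\le(c+2)\,\|T\|\sup\Var_{\ell'}g.\]
Write $g=\phi g+(1-\phi)g$, where $\phi\colon P\to[0,1]$ is continuous, compactly
supported, slowly varying, and equal to $1$ on a large ball. Then
$\sup\Var_{\ell'}((1-\phi)g)$ is as small as we like. The function $\phi g$ lies in
$\Cz(P)\otimes E\otimes\Kom$, so its commutators with a family $(T_t)$ as above are
compact and tend to $0$. It follows that $[T_t,g]$ is compact for each $t$ and,
since $\prop T_t\le1$ eventually, that $[T_t,g]\to0$.

A continuous family of compact operators tending to $0$ lies in the ideal
$\Loc(F\subset P;D\otimes E)$. Indeed $F\ne\emptyset$, and such a family is a limit
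of families with bounded support that vanish for large $t$. So our formula defines
a $*$-homomorphism $\Loc(P;D)\otimes N\to\Loc(P,F;D\otimes E)$.

\emph{Ideals.} If $g\in J_O$, then $T_tg$ is supported within $\prop T_t$ of
$O\subset F$. Next let $g\in N$, and let $T_t$ be supported within
$\varepsilon(t)\to0$ of $\cC_R\subset\cA_R\cup\cB_R$. Up to an error $\eta>0$ we
may replace $g$ by a bounded continuous function supported in
$\{p\mid\|g(p)\|\ge\eta\}$. The function $g$ is zero on $\cB_R$, has vanishing
variation, and is therefore uniformly continuous. So this set meets the
$\varepsilon(t)$-neighborhood of $\cB_R$ in a bounded set, which is empty for large
$t$. After the replacement, $T_tg$ is thus supported within a finite distance of
$\cA_R$, and this distance tends to $0$. In both cases the product lies in
$\Loc(F\subset P;D\otimes E)$, so $\fm$ is well defined.

\emph{Evaluation.} At $t=1$ we get $[T]\otimes[g]\mapsto[Tg]$, which defines $\cap$
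on $P$. To compare with $X$, partition $X$ in the same way into sets $X_v$. By
ampleness there is a unitary between the two Hilbert spaces that matches the
subspace over $P_v$ with the one over $X_v$ for each $v$. It covers the coarse
equivalence $P\simeq X$, and it intertwines step functions with the same values.
On either space $g-\hat g$ vanishes at infinity, so $T(g-\hat g)$ is compact and
$[Tg]=[T\hat g]$. Hence the two cap products agree.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{main}]
Choose $a$ such that $\Delta(a)$ is the image of $x$ in $\K_m(P,\cC_R;D)$, so that
$\mu(x)=(\ev_1)_*a$. For $T\in\Loc(P,\cC_R;D)$, $g\in N/J_O$ and $f\in M$, we can
apply $\theta$ either to $\fm(T\otimes g)\otimes f$ or to $T\otimes fg$. Both give
$(T_tfg)_t$. Composing this identity of asymptotic morphisms with $a\times\bar y$
yields
\[\Delta\big(\fm_*(a\times\bar y)\big)=(x\circ\nu)/\bar y.\]
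By \eqref{mu} and Lemmas~\ref{primary} and~\ref{mult},
\[\mu(x\Cap\mu^*y)=\ind\big((x\circ\nu)/\bar y\big)
=(\ev_1)_*\fm_*(a\times\bar y)=\mu(x)\cap y.\qedhere\]
\end{proof}

\section{Transgression maps}

Let $(X;A,B)$ be a deformation triad of countably generated coarse spaces of
bornologically bounded geometry, with Higson dominated coronas
$\partial A,\partial B\subset\partial X$. Consider single-space
\mbox{(co-)}homology theories \cite[Section 5]{Wul22} with a cross or slant
product. Equivalently, we regard them as homotopy functors on the algebras $\Cz$ of
$\sigma$-locally compact spaces, with connecting maps and with natural products
satisfying \eqref{cross} or \eqref{slant}. The transgression maps $T^*,T_*$ are the
connecting maps of the compactified Rips complexes.

\begin{thm}[{\cite[Theorem 2]{Wul20}}]
We have $T^*(x\cup y)=T^*x\Cup T^*y$ and $T_*(x\Cap T^*y)=T_*x\cap y$.
\end{thm}

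\begin{proof}
Lemma~\ref{rips} is unchanged. In Section~\ref{sec:cup} take
\[N_1=\Cz\big((\cX\cup\partial X)\setminus(\cA\cup\partial A)\big),\quad
J_1=\Cz(\cX\setminus\cA),\quad Q_1=\Cz(\partial X\setminus\partial A),\]
and define the other algebras likewise. The set $\cA\cup\partial A$ is closed
because $\cA_r$ lies in a penumbra of $A'$. The cone $\tQ$ is now also the algebra
$\Cz$ of a $\sigma$-locally compact space, and \eqref{tilde} and Lemma~\ref{Phi}
hold with the same proofs. Connecting maps anticommute with suspension in any such
theory. So \eqref{cupcalc} gives the first formula.

For $x$ of degree $m$ the same facts give
$x\Cap\delta y=(-1)^{m+1}(\sigma_*x\circ\Phi)/\tilde y$, where $\circ$ denotes the
induced map on homology. By \eqref{slant},
\begin{align*}
\partial(x\Cap\delta y)&=(-1)^{m+1}(\partial\sigma_*x\circ S\nabla)/sy
=(-1)^m(\sigma_*\partial x\circ S\nabla)/sy\\
&=(\partial x\circ\nabla)/y=\partial x\cap y.\qedhere
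\end{align*}
\end{proof}

\section{Ordinary coarse \mbox{(co-)}homology}

Let $(X;A,B)$ be an excisive deformation triad of coarsely connected countably
generated coarse spaces, and let $a\in A$, $b\in B$. We use the complexes and
products defined in \cite[Section 7]{Wul20}. There, chains relative to $A\cup B$
are taken modulo chains in $A$ and chains in $B$, dually for cochains, and
similarly for $A\times X\cup X\times B$. The slant product satisfies
$(\partial e)/\chi=\partial(e/\chi)+(-1)^{|e|}e/\delta\chi$. Let $r_o$ prepend the
point $o$ to a tuple, and let $s_o\varphi=\varphi\circ r_o$. If $\varphi$ is a
cocycle vanishing on $A$, then $s_a\varphi$ vanishes on $A$ and
$\delta s_a\varphi=\varphi$.

\begin{thm}[{cf.\ \cite[Theorem 1]{Wul20}}]
Let $\varphi$ be an $m$-cocycle relative to $A$, $\psi$ a cocycle relative to $B$,
and $c$ an $m$-cycle relative to $A\cup B$. Then
\[[\varphi]\Cup[\psi]=[(-1)^{m+1}s_a\varphi\cup\psi+\varphi\cup s_b\psi],\qquad
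[c]\Cap[\psi]=[c\cap s_b\psi+(-1)^mr_a(c\cap\psi)].\]
\end{thm}

The second cycle is $(-1)^{m+1}$ times the one printed in \cite{Wul20}, where this
factor from \eqref{def} is omitted in the computation. We use the same primitives
as Wulff, but we need no Mayer--Vietoris diagrams.

\begin{proof}
The proof of homotopy invariance in \cite[Section 4]{Wul22} provides controlled
prism operators $\Pi_\pm$. They send a tuple to a finite sum of tuples in $Z$ lying
over its entries and over $\pm[0,1]$, and
$\partial\Pi_\pm+\Pi_\pm\partial=\pm(\iota_0-\iota_{\pm1})$ with
$\iota_t(x)=(x,t)$. So $\Pi_-+\Pi_+$ inverts the connecting maps, that is, it
induces $\sigma_*$ and $\sigma^*$. Put $G_\pm=\Gamma_*\Pi_\pm$. Then
$\partial G_\pm+G_\pm\partial=\pm\diag_*$ modulo chains in $A\times X$ and in
$X\times B$. Note that $G_+$ does not move the first coordinates and $G_-$ does not
move the second ones.

We have $\varphi\times\psi=\delta\alpha_\pm$ with
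$\alpha_+=(-1)^m\varphi\times s_b\psi$ and $\alpha_-=s_a\varphi\times\psi$. By the
last remark, $\alpha_\pm G_\pm$ are coarse cochains. Hence
$(\varphi\times\psi)G_\pm$ is cohomologous to $\pm\alpha_\pm\diag_*$. Adding the
two and multiplying by $(-1)^m$ gives the first formula.

By the same remark, $G_+c/s_b\psi$ is a coarse chain and $G_-c/\psi$ is a finite
chain. Modulo boundaries and chains in $A$, the boundary formula then gives
\[(-1)^{m+1}G_+c/\psi\equiv c\cap s_b\psi,\qquad
G_-c/\psi\equiv r_a\partial(G_-c/\psi)\equiv-r_a(c\cap\psi).\]
Inserting these into \eqref{def} gives the second formula.
\end{proof}

\end{document}
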